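\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Approximation Lower Bound\\ for Fictitious Play}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg, Savani, S\o rensen and Ventre proved that, for every $\delta>0$, there are $n\times n$ games with payoffs in $[0,1]$ in which Fictitious Play leaves both players with regret at least $1/2-O(1/n^{1-\delta})$ at every step. We give a short proof of this theorem. In our games, one comparison between two consecutive rows of the payoff matrix replaces their inductive analysis of the trajectory. As in the original, the bound holds from the first step and no ties occur. The proof also improves the error term to $O(\log n/n)$, which a separate argument shows to be optimal.
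\end{abstract}

\section{Introduction}

Fictitious Play (FP), due to Brown~\cite{Brown}, is the following procedure for a 2-player game. At step~1 each player plays a given initial action. A player's \emph{empirical strategy} at step $t$ is the uniform distribution over the sequence of her first $t$ actions. At step $t+1$ each player plays a best response to the opponent's empirical strategy at step $t$. The empirical strategies approach the set of Nash equilibria in zero-sum games~\cite{Robinson}, but not in all games~\cite{Shapley}.

One may still ask how close to equilibrium they come. Let all payoffs lie in $[0,1]$. A player's \emph{regret} at a pair of mixed strategies is the payoff of her best response minus the payoff of her own strategy. The pair is an \emph{$\epsilon$-Nash equilibrium} if both regrets are at most $\epsilon$. By the regret at step $t$ we mean the regret at the pair of empirical strategies.

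Conitzer~\cite{Con} showed that this regret is at most $(t+1)/2t$, and that the bound is tight if the number of actions is unlimited. Goldberg, Savani, S\o rensen and Ventre~\cite[Theorem~2]{GSSV} showed that the regret can stay near $1/2$ forever in a fixed finite game. For every $\delta>0$ they construct $n\times n$ games in which FP meets no ties and both players have regret at least $1/2-O(1/n^{1-\delta})$ at every step. Their proof follows the trajectory. It determines the order in which actions are played, estimates the run lengths during the first pass, and then maintains upper and lower bounds on the ratios of consecutive probabilities by induction on time. We know of no other proof. The recent lower bounds of~\cite{Wang,ALW} concern a different question, the rate of convergence in zero-sum games.

We change the payoffs so that the trajectory need not be followed beyond its opening steps. From~\cite{GSSV} we keep the layout of the game: it is symmetric, and has an opening in the style of~\cite{Con} that leads into a long cycle. We also keep their way of bounding the players' payoff by about $1/2$. The new ingredient is to let losses grow geometrically with distance along the cycle. Then an action that is a best response must have small probability, whatever the order of the earlier play.

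Section~\ref{sec:LB} contains the whole proof of the theorem, in the stronger form $1/2-5(\log n)/n$. Logarithms are to base~2. Section~\ref{sec:UB}, which that proof does not use, gives a short derivation of the upper bound of~\cite{GSSV} and shows that our logarithm cannot be removed.

\section{Lower Bound}\label{sec:LB}

\begin{figure}[htb]
\[
\left(\begin{array}{ccc|cccccc}
K&K&K&K&K&K&K&K&K\\
w_2&K&K&K&K&K&K&K&K\\
w_3&w_3&K&K&K&K&K&K&K\\ \hline
w_4&w_4&w_4&2&K&K&K&q^2&q\\
w_5&w_5&w_5&q&2&K&K&K&q^2\\
w_6&w_6&w_6&q^2&q&2&K&K&K\\
w_7&w_7&w_7&K&q^2&q&2&K&K\\
w_8&w_8&w_8&K&K&q^2&q&2&K\\
w_9&w_9&w_9&K&K&K&q^2&q&2
\end{array}\right)
\]
\caption{The pattern of the loss matrix $L$, drawn with three opening actions and a cycle of six. A loss of $K$ corresponds to a payoff of $0$.}\label{fig:game}
\end{figure}

Fix $n\ge 16$ and let $m=\lfloor n/3\rfloor$, so that $m\ge n/4\ge\log n$. Put
\[
k=\Big\lfloor \frac{m}{\log n}\Big\rfloor,\qquad
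q=1+\frac1k,\qquad
K=q^m,\qquad
w_i=1+\frac{i}{n^2k^m}\quad(1\le i\le n).
\]
Since $k\ge1$ and $q^k\ge2$, we have
\begin{equation}\label{eq:par}
1<w_1<\dots<w_n\le q\le 2
\qquad\text{and}\qquad
K\ge 2^{m/k}\ge n>2m .
\end{equation}
Call $1,\dots,m$ the \emph{opening actions}, and arrange the other actions $S=\{m+1,\dots,n\}$ in a cycle. For $i,j\in S$ let $d(i,j)\in\{0,\dots,|S|-1\}$ be the residue of $i-j$ modulo $|S|$. Define an $n\times n$ matrix $L$ of \emph{losses} as follows (see Figure~\ref{fig:game}).
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $i\le m$ and $j\ge i$, then $L_{ij}=K$.
\item If $j\le m$ and $j<i$, then $L_{ij}=w_i$.
\item If $i\in S$, then $L_{ii}=2$. If $i,j\in S$ are distinct, then $L_{ij}=\min\{q^{d(i,j)},K\}$.
\end{itemize}
In the game $\mathcal H_n$, a player who plays $i$ against $j$ receives the payoff $R_{ij}=1-L_{ij}/K\in[0,1]$. Both players start with action~1.

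\subsection{Overview}

We want a best response to earn almost $1$, and the empirical strategy to earn at most about $1/2$. The first holds because the diagonal losses on the cycle are small (Lemma~\ref{le:best}). For the second, the next observation shows that it is enough for every action in $S$ to have small probability (Lemma~\ref{le:spread}).

\begin{observation}\label{obs:sum}
$R_{ij}+R_{ji}\le1$ unless $i=j\in S$.
\end{observation}

\begin{proof}
We show that $L_{ij}$ or $L_{ji}$ equals $K$. If $\min\{i,j\}\le m$, this is the first rule above. If $i,j\in S$ are distinct, then $d(i,j)+d(j,i)=|S|\ge2m$, so one of these two numbers is at least $m$.
\end{proof}

The opening has two purposes. It delays entry into $S$ until a single step carries little probability, and its losses $w_i$ exclude ties. (Wang~\cite{Wang} also removes ties by small offsets in the payoffs against an initial action.) The following lemma is all that we need to know about the order of play.

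\begin{lemma}\label{le:open}
Best responses are always unique, and at each step $t$ both players play the same action $s_t$. Moreover, $s_t=t$ for $t\le m$, and $s_t\in S$ for $t>m$.
\end{lemma}

\begin{proof}
Suppose that the first $t$ steps are as stated. For either player, the best responses are then the actions $i$ that minimize the \emph{total loss}
\[
C_t(i)=\sum_{u=1}^t L_{i,s_u}.
\]
If $t\le m$, then $C_t(i)\ge L_{ii}=K>2m$ for $i\le t$, while $C_t(i)=tw_i\le2m$ for $i>t$. So the unique minimizer is $t+1$.

Now let $t>m$. We have just seen that after step $m$ every opening action has a larger total loss than every action in $S$. Each later step has added $K$, the largest entry of $L$, to the total of every opening action. Hence all minimizers lie in $S$. For $i,j\in S$ the number $k^mL_{ij}$ is an integer, so for $i\in S$ the fractional part of $k^mC_t(i)$ is $mi/n^2$. These fractional parts are distinct, so the minimizer is unique.
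\end{proof}

\subsection{The proof}

Let $\ell_t(j)$ count the occurrences of $j$ among $s_1,\dots,s_t$, and let $p_t(j)=\ell_t(j)/t$. Thus $C_t(i)=\sum_jL_{ij}\ell_t(j)$. We begin with an instance of the standard fact that, under FP, a best response to the history earns at least the average payoff received so far (compare~\cite{MSS} and~\cite[Fact~1]{Wang}).

\begin{lemma}\label{le:best}
For all $t\ge1$ we have $\min_iC_t(i)\le2t$.
\end{lemma}

\begin{proof}
For $t\le m$ we have $C_t(n)=tw_n\le2t$. For $t>m$ the action $s_t$ lies in $S$ and minimizes $C_{t-1}$. By induction, $C_t(s_t)=C_{t-1}(s_t)+2\le2t$.
\end{proof}

The next lemma is where the geometric growth of the losses is used.

\begin{lemma}\label{le:spread}
For all $t\ge1$ and $i\in S$ we have $p_t(i)\le\frac{2}{k+1}+\frac3n$.
\end{lemma}

\begin{proof}
Let $i'$ be the successor of $i$ on the cycle, so that $d(i',i)=1$. Then
\begin{equation}\label{eq:rows}
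L_{i'i}=qL_{ii}-q
\qquad\text{and}\qquad
L_{i'j}\le qL_{ij}\quad\text{for all } j\ne i.
\end{equation}
Indeed, the equality reads $q=2q-q$. The inequality reads $w_{i'}\le qw_i$ for $j\le m$, and $2\le qK$ for $j=i'$; both hold by~\eqref{eq:par}. For the remaining $j$ it follows from $d(i',j)=d(i,j)+1$.

We may assume that $i$ has been played by step $t$. Let $u+1\le t$ be the last such step, so $u\ge m$. Since $i$ minimizes $C_u$, summing~\eqref{eq:rows} with the weights $\ell_u(j)$ gives
\[
C_u(i)\le C_u(i')\le q\,C_u(i)-q\,\ell_u(i).
\]
With Lemma~\ref{le:best}, this yields
\[
\ell_u(i)\le\frac{q-1}{q}\,C_u(i)\le\frac{2u}{k+1}.
\]
The claim follows because $\ell_t(i)=\ell_u(i)+1$ and $t\ge u+1\ge m+1>n/3$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge16$, FP on the $n\times n$ game $\mathcal H_n$ meets no ties, and at every step $t\ge1$ both players have regret at least
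\[
\frac12-\frac{5\log n}{n}.
\]
In particular, both regrets are at least $\frac12-O(1/n^{1-\delta})$ for every $\delta>0$, uniformly in $t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:open} there are no ties, and both players have the empirical strategy $p_t$. By Lemma~\ref{le:best}, a best response to $p_t$ earns at least $1-2/K\ge1-2/n$. By Observation~\ref{obs:sum} and Lemma~\ref{le:spread}, the payoff of $p_t$ against itself is
\[
\frac12\sum_{i,j}p_t(i)p_t(j)(R_{ij}+R_{ji})
\le\frac12+\frac12\sum_{i\in S}p_t(i)^2
\le\frac12+\frac1{k+1}+\frac3{2n}.
\]
So each regret is at least $\frac12-\frac1{k+1}-\frac7{2n}$. Finally, $k+1>m/\log n\ge n/(4\log n)$ and $7/2<\log n$.
\end{proof}

\section{Upper bound}\label{sec:UB}

We now consider any $n\times n$ game with payoffs in $[0,1]$, with any initial actions and any tie-breaking. Goldberg et al.~\cite[Theorem~3]{GSSV} bound the regret by $\frac12+\frac1t-\frac1{2n}$ when $n$ divides $t$. We use their idea of looking at the last occurrence of each action, and replace their optimization over sequences by an identity.

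\begin{theorem}\label{thm:upper}
A player whose empirical strategy at step $t$ is $p$ has regret at most
\[
\frac12+\frac1t-\frac12\sum_ip(i)^2\;\le\;\frac12+\frac1t-\frac1{2n}.
\]
\end{theorem}

\begin{proof}
Number the actions she has used in the order of their last occurrences $f_1<f_2<\cdots$ among the first $t$ steps. Then $f_i/t\ge p(1)+\dots+p(i)$. Action $i$ is optimal against the opponent's first $f_i-1$ actions, so at step $t$ it falls short of a best response by at most $(t-f_i+1)/t$. Her regret is therefore at most
\[
1+\frac1t-\sum_i\sum_{j\le i}p(i)p(j)=\frac12+\frac1t-\frac12\sum_ip(i)^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_ip(i)^2\ge1/n$.
\end{proof}

A logarithmic factor separates the error terms of Theorems~\ref{thm:main} and~\ref{thm:upper}. For a bound that holds for both players at all times, this factor is necessary.

\begin{theorem}\label{thm:tight}
If both players have regret at least $\frac12-\eta$ at all sufficiently late steps, then $\eta\ge\frac{\log n}{192\,n}$.
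\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} gives $\eta>0$. We may assume $80\eta\le1/\sqrt n$, since otherwise the claim follows from $\log n\le2\sqrt n$. Let $A$ be the row player's payoff matrix, let $a_u$ and $b_u$ be the row and column played at step $u$, and let $\ell_t(j)$ count the occurrences of $j$ among $b_1,\dots,b_t$. Throughout, $t$ is a sufficiently large power of~$4$. We show that many of these counts grow by a factor $\sqrt n$ between steps $t/4$ and $t$.

Define
\[
D_s=\min_i\sum_{u=1}^s(1-A_{i,b_u})
\qquad\text{and}\qquad
G_s=\sum_{u=s}^tA_{a_s,b_u}.
\]
The sequence $D_s$ is nondecreasing, with $D_0=0$, and $a_s$ attains the minimum in $D_{s-1}$. So $t^2$ times the row player's regret at step $t$ equals $\sum_{s\le t}\big(D_{s-1}+(t-s+1)-G_s-D_t\big)$. The hypothesis gives
\[
\sum_{s=1}^t\big((D_t-D_{s-1})+G_s\big)\le\eta t^2+\frac t2\le2\eta t^2 .
\]
Both parts of each summand are nonnegative. The terms with $s\le t/4$ show that $D_t-D_{t/4}\le8\eta t$. Summing over powers of $4$ gives $D_t\le\frac{32}{3}\eta t+O(1)\le12\eta t$. The terms with $t/4<s\le t/2$ show that $G_s\le8\eta t$ for some $s$ in this range. Fix such an $s$, and put $x_j=\ell_{s-1}(j)$ and $y_j=\ell_t(j)-x_j$. Then
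\[
\sum_j\min\{x_j,y_j\}\le\sum_j\big((1-A_{a_s,j})x_j+A_{a_s,j}\,y_j\big)=D_{s-1}+G_s\le20\eta t .
\]
Let $J=\{j:x_j<80\eta y_j\}$. Outside $J$ we have $\min\{x_j,y_j\}\ge80\eta y_j$, so $\sum_{j\notin J}y_j\le t/4$. As $\sum_jy_j>t/2$, it follows that $\sum_{j\in J}y_j\ge t/4$. Theorem~\ref{thm:upper}, applied to the column player, gives $\sum_jy_j^2\le\sum_j\ell_t(j)^2\le3\eta t^2$. Hence $|J|\ge1/(48\eta)$ by Cauchy--Schwarz. Each $j\in J$ satisfies $\ell_t(j)\ge y_j>\sqrt n\,x_j\ge\sqrt n\,\ell_{t/4}(j)$.

Let $P_t$ be the product of the counts $\ell_t(j)$ over all columns $j$ that are ever played. For all large powers $t$ of $4$ we have $1\le P_t\le t^n$ and $P_t\ge n^{1/(96\eta)}P_{t/4}$. This forces $n^{1/(96\eta)}\le4^n$, which is the claim.
\end{proof}

\section{Discussion}

By Theorems~\ref{thm:main} and~\ref{thm:tight}, the largest regret that FP can sustain forever for both players of an $n\times n$ game is $\frac12-\Theta(\log n/n)$. In the construction the logarithm has a simple source. The losses must climb from about $1$ to at least $n$ within half of the cycle, so $q-1$ is of order $\log n/n$, and this ratio controls the probabilities in Lemma~\ref{le:spread}. Like the construction of~\cite{GSSV}, ours prescribes the initial actions. We have not examined what happens when they are chosen at random.

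\begin{thebibliography}{9}

\bibitem{ALW}
J.~Abernethy, J.~Lazarsfeld and A.~Wibisono.
Arbitrarily slow polynomial convergence of fictitious play.
arXiv:2610.08768, 2026.

\bibitem{Brown}
G.~W. Brown.
Iterative solution of games by fictitious play.
In \emph{Activity Analysis of Production and Allocation}, pages 374--376. Wiley, 1951.

\bibitem{Con}
V.~Conitzer.
Approximation guarantees for fictitious play.
In \emph{Proc.\ 47th Annual Allerton Conference on Communication, Control, and Computing}, 2009.

\bibitem{GSSV}
P.~W. Goldberg, R.~Savani, T.~B. S\o rensen and C.~Ventre.
On the approximation performance of fictitious play in finite games.
arXiv:1103.1040, 2011.

\bibitem{MSS}
D.~Monderer, D.~Samet and A.~Sela.
Belief affirming in learning processes.
\emph{Journal of Economic Theory}, 73:438--452, 1997.

\bibitem{Robinson}
J.~Robinson.
An iterative method of solving a game.
\emph{Annals of Mathematics}, 54:296--301, 1951.

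\bibitem{Shapley}
L.~S. Shapley.
Some topics in two-person games.
In \emph{Advances in Game Theory}, pages 1--28. Princeton University Press, 1964.

\bibitem{Wang}
Y.~Wang.
Tie-breaking agnostic lower bound for fictitious play.
arXiv:2507.09902, 2025.

\end{thebibliography}

\end{document}
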